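# The Independence Required by Quadratic Probing, Fixed-Offset Tables and Double Hashing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear probing takes expected constant time with any 5-independent hash function. Guo, Pettie and Wan asked how much independence quadratic probing and general fixed-offset tables need. We show that no constant suffices: quadratic probing can take $n^{1/2-o(1)}$ expected probes with a $(\log n)^{1/5}$-independent function. For fixed-offset tables as a class, the answer is $\log n$ up to a factor $(\log\log n)^4$. For uniform probing and double hashing we prove an $\Omega(\log n)$ lower bound, matching the 1990 upper bound of Schmidt and Siegel.

## 1. Problem and results

A table has slots $\mathbb Z_m$. We insert $n=\lfloor\alpha m\rfloor$ distinct keys in a fixed order, where $\alpha\in(0,1)$ is constant. Each key takes the first empty slot in its probe sequence. Its first probe is its *home*. The *cost* is the number of probes needed to insert, or search for, one further key $q$. Logarithms are base 2, $m$ is large, and constants may depend on $\alpha$.

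- A **fixed-offset table** probes $h(x)+o_0,h(x)+o_1,\dots$, where $(o_i)$ is a permutation of $\mathbb Z_m$ with $o_0=0$. The function $h$ is *$k$-independent* if any $k$ distinct keys have independent uniform homes.
- **Quadratic probing** has $o_i=(c_2i^2+c_1i)/2$ for $i<\sqrt{m/\kappa}$, with arbitrary later offsets. Here $c_2\ge1$, $c_1\ge0$ and $\kappa=(c_1+c_2)/2$ are fixed integers. This includes $i^2$ and $i(i+1)/2$.
- **Uniform probing** gives each key a uniformly random permutation. **Double hashing**, with $m$ prime, gives it a uniform pair (home, nonzero stride). For these two schemes, *$k$-independent* means that any $k$ keys have independent probe sequences with the prescribed distribution.

### Previous results

For linear probing, 5-independence suffices (Pagh, Pagh and Ružić [PPR]) and 4-independence does not (Pătraşcu and Thorup [PT]). For uniform probing and double hashing, Schmidt and Siegel [SS] proved that $O(\log n)$-independence gives constant expected cost.

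Quadratic probing was analysed only recently, and under full independence [KX, GPW1, H+]. Guo, Pettie and Wan [GPW2] then bounded the expected cost of every fixed-offset table by $1+2/(1-\alpha)^2$. They left open "the independence necessary to implement fixed offset or quadratic hashing" with these guarantees. The only lower bound they cite is that of [PT]. I know of no earlier superconstant lower bound for any of these schemes.

### New results

All three theorems hold for every constant $\alpha\in(0,1)$ and any given keys.

**Theorem 1 (quadratic probing).** For every $1\le k\le(\log n)^{1/5}$, there is a $k$-independent hash function with expected cost at least $2^{-O(k^{4.96})}\sqrt n$. This is $\Omega(\sqrt n)$ for constant $k$, and $n^{1/2-o(1)}$ throughout the range.

**Theorem 2 (fixed offsets).**

(a) For every offset sequence, $O(\log n)$-independence gives the same expected cost as full independence, up to an additive $o(1)$.

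(b) For all but an $o(1)$ fraction of offset sequences, some $\Omega(\log n/(\log\log n)^4)$-independent function has cost at least $n^{1/3}$ with probability $1-o(1)$.

**Theorem 3 (uniform probing and double hashing).** For each of these schemes, some $\Omega(\log n)$-independent hash function has cost at least $n^{1/3}$ with probability $1-o(1)$. With [SS], the required independence is therefore $\Theta(\log n)$.

As in [PT], the lower bounds concern specially constructed hash families and one designated operation. Two finer questions remain open. For quadratic probing, the exponent of $\log n$ is located only between $1/5$ and $1$. For double hashing, Theorem 3 concerns a $k$-independent pair (home, stride), and does not cover two functions drawn independently of each other.

### The idea

Pătraşcu and Thorup cluster keys where they hurt the query, and cancel the resulting bias by anti-clustering elsewhere. For linear probing this stops at $k=4$. In the other schemes a slot can be filled in many nearly disjoint ways, so the idea can be iterated.

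Suppose a gadget forces a slot to be occupied, yet looks random to fewer than $r$ observations. Then fewer than $2r$ observations can detect at most one gadget. We may therefore switch on many gadgets in a completely correlated way, provided each is individually rare and compensated. Together they push a later key into a new target slot. This gives a gadget with twice the independence.

## 2. Three lemmas about biased bits

Fix $0<\beta\le1/9$. On a finite set of bits, let $\mu$ be the product Bernoulli($\beta$) distribution. It has the orthonormal basis
$$\chi_S(x)=\prod_{v\in S}\frac{x_v-\beta}{\sqrt{\beta(1-\beta)}}.$$
For a signed measure $\nu$, put $\hat\nu(S)=\sum_x\nu(x)\chi_S(x)$.

A distribution has **order $r$** if $\hat\nu(S)=0$ whenever $0<|S|<r$. Equivalently, any $r-1$ bits are independent Bernoulli($\beta$). A product of distributions of order $r$ has order $r$. For $0<z\le1$, define
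$$\langle\nu,\nu'\rangle_z=\sum_{S\ne\emptyset}z^{|S|}\hat\nu(S)\hat\nu'(S),\qquad \|\nu\|_z^2=\langle\nu,\nu\rangle_z .$$
For distributions on disjoint blocks of bits,
$$1+\Big\langle\bigotimes_i\nu_i,\bigotimes_i\nu_i'\Big\rangle_z=\prod_i\big(1+\langle\nu_i,\nu_i'\rangle_z\big).\tag{1}$$
If $\nu$ has order $r$ and $z'\le z$, then
$$\|\nu\|_{z'}^2\le(z'/z)^r\|\nu\|_z^2.\tag{2}$$
A single bit fixed to 1 has order 1 and squared norm at most $z/\beta$.

We use hypercontractivity [O, Theorem 10.21]: a polynomial $P$ of degree at most $D$ satisfies $\|P\|_{L^4(\mu)}\le(\sqrt3\beta^{-1/4})^D\|P\|_{L^2(\mu)}$. Hölder's inequality gives $\|P\|_{L^2}^3\le\|P\|_{L^1}\|P\|_{L^4}^2$, so
$$\|P\|_{L^2}\le\beta^{-D}\|P\|_{L^1}.\tag{3}$$

The first lemma supplies the anti-clustering. Its duality argument is in the spirit of [OZ].

**Lemma 4 (compensation).** Let $z\le\beta^4$, $d\ge1$ and $0<p\le z^d/2$. For every distribution $\nu$ with $\|\nu\|_z\le1$, there is a distribution $\nu^-$ such that $p\nu+(1-p)\nu^-$ has order $d$ and $\|\nu^-\|_z\le3p$.

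*Proof.* On polynomials of degree at most $2d$, define
$$\Lambda(P)=\sum_{0<|S|<d}\hat\nu(S)\,\mathbb E_\mu[P\chi_S].$$
By Cauchy–Schwarz and (3), $|\Lambda(P)|\le z^{-d/2}\|P\|_{L^2}\le z^{-d}\|P\|_{L^1}$. By Hahn–Banach, $\Lambda(P)=\mathbb E_\mu[gP]$ for some function $g$ with $|g|\le z^{-d}$.

The coefficients of $g\mu$ equal those of $\nu$ for $0<|S|<d$. They vanish for $S=\emptyset$ and for $d\le|S|\le2d$. Hence $\|g\mu\|_z^2\le1+z^{2d}\mathbb E_\mu g^2\le2$. Take $\nu^-=(1-\frac p{1-p}g)\mu$. It is a distribution because $p/(1-p)\le2p\le z^d$, and it has both required properties. ∎

**Lemma 5 (doubling).** Let $\nu_1,\dots,\nu_N$ be distributions of order $r$ on disjoint blocks, with $\|\nu_i\|_z\le1$ and $z\le\beta^4$. Let $Z\subseteq\{1,\dots,N\}$ be any random set with $\Pr[i\in Z]=p$ for all $i$, where $0<p\le z^{2r}/2$. Take $\nu_i^-$ from Lemma 4 with $d=2r$, and put
$$\pi=\mathbb E_Z\Big[\bigotimes_{i\in Z}\nu_i\otimes\bigotimes_{i\notin Z}\nu_i^-\Big].$$
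Then $\pi$ has order $2r$. Moreover, let $z'\le z$, let $\xi=(z'/z)^r$, and let $Z'$ be an independent copy of $Z$. Then $1+\|\pi\|_{z'}^2$ is at most $e^{\xi N}$, and also at most
$$\mathbb E\exp\big(\xi(|Z\cap Z'|+3p|Z|+3p|Z'|+9p^2N)\big).$$

*Proof.* Each $\nu_i^-$ has order $r$, since both $\nu_i$ and $p\nu_i+(1-p)\nu_i^-$ do.

Let $0<|S|<2r$. If $S$ meets at least two blocks, one of its nonempty parts has size below $r$, so its coefficient vanishes for every $Z$. If $S$ lies within block $i$, its coefficient is $p\hat\nu_i(S)+(1-p)\hat\nu_i^-(S)=0$.

For the norm bounds, expand over $Z,Z'$ and use (1). By (2), the inner product in block $i$ has absolute value at most $\xi$, $3p\xi$ or $9p^2\xi$, according as $i$ lies in both, one or neither of $Z,Z'$. All three quantities are at most $\xi$. ∎

**Lemma 6 (making a rare event certain).** Let $d\ge1$, $0<w\le1/(160d)$ and $M=\lceil4d/w\rceil$. On each of $M$ disjoint blocks, let $\nu_i,\pi_i$ be distributions such that $\pi_i\ge w\nu_i$ pointwise, $\pi_i$ has order $d$, $\|\nu_i\|_z\le1$ and $\|\pi_i\|_z\le w$. Then there is a distribution $\rho$ of order $d$, with $\|\rho\|_z\le1$, in every outcome of which some block $i$ lies in the support of $\nu_i$.

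*Proof.* Let $\omega_i=(\pi_i-w\nu_i)/(1-w)$, so $\|\omega_i\|_z\le4w$. Let $b_u$ be the Binomial($M,w$) probabilities, and put
$$b'_u=b_u-b_0(-1)^u\binom du .$$
For $u\le d$ we have $b_u/b_0\ge\binom Muw^u\ge\binom du$. Thus $b'$ is a probability distribution with $b'_0=0$. A $d$-th finite difference annihilates polynomials of degree below $d$, so $b$ and $b'$ have the same first $d-1$ moments.

Draw $u$ from $b'$ and a uniform set $Z$ of $u$ blocks. Then sample from $\rho_Z=\bigotimes_{i\in Z}\nu_i\otimes\bigotimes_{i\notin Z}\omega_i$. This defines $\rho$, and $Z$ is never empty.

For $|I|<d$, the probability $\Pr[I\subseteq Z\mid u]$ is a polynomial in $u$ of degree $|I|$. So $\Pr[I\subseteq Z]=w^{|I|}$. Any $d-1$ blocks therefore have the law $\bigotimes\pi_i$, and $\rho$ has order $d$.

Using $b$ instead of $b'$ would give $\bigotimes_i\pi_i$. Its norm is at most $1/2$, by (1) and $w^2M\le1/32$. For $|Z|\le d$ we have $\|\rho_Z\|_z^2\le2^de^{16w^2M}\le4^d$. Since $b_0\le e^{-4d}$, we get $\|\rho\|_z\le\frac12+e^{-4d}\cdot2^d\cdot2^d\le1$. ∎

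## 3. From bits to keys

**Lemma 7.** Let $\beta\ge m^{-1/4}$, and take disjoint groups of at least $4\beta m$ keys each. Take at most $m^{2/3}$ bits with distinct labels (slot, group), and a distribution $\nu$ of order $k+1$ on them. We can sample $x\sim\nu$ together with $k$-independent homes so that the following holds on an event of probability $1-o(1)$ that is independent of $x$: for every bit equal to 1, some key in its group has its slot as home.

*Proof.* Hash groups without bits fully at random. For each other group, partition the table into cells, one per bit of the group. Each cell contains its bit's slot and has at least $\lfloor m^{1/3}\rfloor$ slots. Independently of $x$ and of the other keys, each key picks a cell of its group with probability proportional to size.

By Chernoff's bound, with probability $1-o(1)$ every cell of size $c$ receives at least $2\beta c$ keys. If this fails, place all keys uniformly and independently within their cells.

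Otherwise, consider the cell of a bit $v$. Let $Q$ be the uniform distribution on placements of its keys within the cell. Let $Q^+$ be $Q$ conditioned on hitting the slot of $v$, an event of probability at least $1-e^{-2\beta}\ge\beta$. Use $Q^+$ if $x_v=1$, and $(Q-\beta Q^+)/(1-\beta)$ otherwise. Given $x$, treat different cells independently.

Any $k$ keys lie in at most $k$ cells, whose bits are independent Bernoulli($\beta$). Given the cell choices, these keys are therefore independent and uniform within their cells. ∎

Keys other than $q$ and the stored keys are always hashed fully at random.

## 4. Quadratic probing: proof of Theorem 1

We use $o_i-o_{i-1}\ge i$ and $o_i\le\kappa i^2$. Put
$$L=\lfloor\log k\rfloor,\qquad G=2(L+2)62^L,\qquad \beta=\frac{\alpha}{10G}.$$
Split the insertion order evenly into consecutive *phases* $0,\dots,L+1$, and split each phase evenly into $2\cdot62^L$ groups. For a large constant $C=C(\kappa)$, put
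$$X_0=\lceil C\beta^{-2}\rceil,\qquad X_{\ell+1}=X_\ell^{31},\qquad z_\ell=X_\ell^{-3/2^\ell}.$$
Then $z_\ell\le z_0\le\beta^4$ and
$$(z_{\ell+1}/z_\ell)^{2^\ell}=X_\ell^{-43.5}.\tag{4}$$

Each bit will carry an integer position and a phase. Different bits may carry the same ones. A hash function *honours* an outcome if, for each bit equal to 1, some key of that phase has that position (mod $m$) as its home.

A **level-$\ell$ gadget** is a set of bits, with phases at most $\ell$, and a distribution $\nu_\ell$ on them such that:

1. $\nu_\ell$ has order $2^\ell$ and $\|\nu_\ell\|_{z_\ell}\le1$.
2. All positions lie in $(-X_\ell,0]$, and at most $62^\ell$ bits share a position.
3. If any outcome in the support is honoured, slot 0 is occupied by the end of phase $\ell$.

We construct gadgets for $\ell=0,\dots,L$. The level-0 gadget is one bit fixed to 1, with position 0 and phase 0. Suppose levels $0,\dots,\ell$ have been constructed, and write $X=X_\ell$ and $r=2^\ell$.

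### Combs

A *comb of length $j$* consists of the following independent parts, on disjoint sets of bits.

- A *trigger*: a bit fixed to 1, with position 0 and phase $\ell+1$.
- For each $0\le i<j$, a gadget translated by $o_i$. Its level is the largest $e\le\ell$ with $X_e\le i$, or 0 if there is no such $e$.

Call the comb's distribution $\nu$. If an outcome is honoured, the slots $o_0,\dots,o_{j-1}$ are occupied by the end of phase $\ell$. The trigger's key then reaches $o_j$, so $o_j$ is occupied by the end of phase $\ell+1$.

Because $o_i-o_{i-1}\ge i$, the gadgets use disjoint sets of positions, all in $[0,o_{j-1}]$. So at most $2\cdot62^\ell$ bits of a comb share a position.

The *body* of the comb consists of its level-$\ell$ gadgets, and the *head* is the rest. For $e<\ell$, the head has at most $X_{e+1}$ gadgets of level $e$. By (1), (2) and (4),
$$\ln\big(1+\|\nu_{\rm head}\|_{z_\ell}^2\big)\le z_0/\beta+\sum_{e<\ell}X_e^{31-43.5}\le\tfrac14 .$$

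Let $p=z_\ell^{2r}/2=X^{-6}/2$. Apply Lemma 4 to the head with $d=2r$. Apply Lemma 5 to the body, letting $Z$ contain all its gadgets with probability $p$ and none otherwise. Let $\pi$ be the product of the two resulting mixtures. Then, **whatever the length $j$**,
$$\pi\text{ has order }2^{\ell+1}\quad\text{and}\quad\pi\ge w\nu,\qquad\text{where } w=p^2=X^{-12}/4.\tag{5}$$

Now suppose $j\le X^{15}$, and put $\xi=X^{-43.5}$. The head mixture has $z_\ell$-norm at most $4p\le1$. So (1), (2), (4) and Lemma 5 give
$$\|\pi\|_{z_{\ell+1}}^2\le e^{(j+1)\xi}-1\le w^2,\qquad \|\nu\|_{z_{\ell+1}}^2\le e^{1/4+j\xi}-1\le1.$$

### The next gadget

Let $M=\lceil8r/w\rceil\le X^{12.5}$. Take $M$ combs on disjoint sets of bits, with lengths $j_1,\dots,j_M\le X^{15}$. Translate the $i$-th comb by $-o_{j_i}$, so that each comb forces slot 0 to be occupied. Lemma 6, with $d=2r$ and $z=z_{\ell+1}$, gives properties 1 and 3 at level $\ell+1$. All positions lie in $[-\kappa X^{30},0]\subset(-X^{31},0]$.

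It remains to choose the lengths so that few bits share a position. Choose them independently and uniformly from $\{1,\dots,X^{15}\}$.

A translated comb of length $j$ uses a given position only if $o_j-o_i$ takes one of $X$ specified values for some $i<j$. We have
$$2(o_j-o_i)=(j-i)\big(c_2(j+i)+c_1\big),$$
so the value of $o_j-o_i$ and the divisor $j-i$ determine $j$. By the standard divisor bound $\tau(N)=N^{o(1)}$, positive integers up to $2X^{31}$ have at most $X^{1/2}$ divisors when $C$ is large. Hence one comb uses the position with probability at most $X^{-13.5}$.

The probability that 32 or more combs use the position is at most $(MX^{-13.5})^{32}\le X^{-32}$. There are $X^{31}$ positions, so for some choice of lengths every position is used by at most 31 combs. Fix that choice. At most $31\cdot2\cdot62^\ell=62^{\ell+1}$ bits then share a position, which gives property 2.

### The query

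Take $\ell=L$ and one comb of length $t=\lfloor\sqrt{m/\kappa}\rfloor$. Its positions lie in $[0,m)$. Since $\log31<4.96$,
$$\log X_L=O(31^L(L+1))=O(k^{4.96})=o(\log m).$$
Thus all offsets used above lie in the quadratic range, and the comb has at most $t\,62^LX_L+1\le m^{2/3}$ bits.

Assign each bit a group in its phase, using different groups for bits with the same position. Apply Lemma 7 to the distribution $\pi$ of (5), whose order is $2^{L+1}\ge k+1$. Finally, choose $h(q)$ uniformly and independently, and add it to the home of every stored key. The resulting function is $k$-independent.

With probability at least $(1-o(1))X_L^{-12}/4$, the outcome lies in the support of $\nu$ and is honoured, up to the common shift. The first $t$ probes of $q$ are then occupied. ∎

## 5. Logarithmic and nearly logarithmic lower bounds

### 5.1 Satisfying an AND–OR tree

Let $a\ge2$ and $\theta$ be integers with $\theta\ge C_0\log(a/\beta)$, where $C_0$ is a large absolute constant. For *stages* $s=0,\dots,L-1$, put
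$$H_s=(s+11)^2,\qquad A_s=aH_s^2,\qquad M_s=2^{\lceil5\theta2^s/H_s\rceil},\qquad J_s=A_sM_s.$$
These sequences are nondecreasing, and $\sum_s1/H_s<1/10$. Assign the heights $1,\dots,H$, where $H=\sum_sH_s$, to the stages in order, with $H_s$ heights in stage $s$. We write $A,M,J$ for the parameters of the height under discussion.

A *tree* of height 0 is a bit, which is satisfied if it equals 1. A tree of height $u\ge1$ has exactly $M$ *options*. Each option is a nonempty list of at most $J$ trees of height $u-1$. The tree is satisfied if all trees in some option are satisfied. All leaves are distinct bits.

Put $\Gamma=\prod_sJ_s^{2H_s}$. This bounds the number of leaves, and $\log\Gamma=\Theta(\theta2^L)$.

**Proposition 8.** Every tree of height $H$ has a distribution of order $2^L$ supported on satisfying assignments.

*Proof.* Define
$$z_0=2^{-\theta},\qquad \xi_s=\frac1{64J_s(2A_s)^{H_s}},\qquad z_{s+1}=z_s\,\xi_s^{1/2^s}.$$
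We have
$$\sum_s2^{-s}\log(1/\xi_s)\le5\theta\sum_s1/H_s+O(\log a)\le\theta,$$
so $2^{-2\theta}\le z_s\le\beta^4$ for all $s$.

We show by induction that every tree of height $H_0+\dots+H_{s-1}$ has a satisfying distribution of order $2^s$ and $z_s$-norm at most 1. For $s=0$, fix the bit to 1.

For the inductive step, remove the top $H_s$ levels of a tree of height $H_0+\dots+H_s$. This leaves $N\le(MJ)^{H_s}$ subtrees, which are our blocks. At every removed node, choose an option uniformly and independently. Let $Z$ be the set of blocks reached from the root through chosen options.

Satisfying the blocks in $Z$ satisfies the tree. Also $|Z|\le J^{H_s}$, and each block lies in $Z$ with probability
$$p=M^{-H_s}\le2^{-5\theta2^s}\le z_s^{2^{s+1}}/2 .$$
Lemma 5 therefore gives a satisfying distribution $\pi$ of order $2^{s+1}$.

To bound its norm, let $\varphi_i$ be the largest value of $\mathbb E e^{\xi_s|Z\cap Z'|}-1$ when the selection is started at a node $i$ levels above the blocks. Then $\varphi_0\le2\xi_s$. Two independent selections choose the same option with probability $1/M$, and are disjoint otherwise. So, as long as $J\varphi_i\le1$,
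$$\varphi_{i+1}\le\frac{(1+\varphi_i)^J-1}{M}\le2A\varphi_i .$$
By induction, $\varphi_i\le2\xi_s(2A)^i\le1/(32J)$ for all $i\le H_s$. Both $p|Z|$ and $p^2N$ are at most $A^{H_s}$. Hence Lemma 5 gives $1+\|\pi\|_{z_{s+1}}^2\le\frac{33}{32}e^{15/64}<2$. ∎

In both applications below, let $t=\lceil m^{1/3}\rceil$, and take $L$ maximal subject to $\Gamma\le m^{0.01}$. Then $2^L=\Theta((\log m)/\theta)$, $H=O((\log\log m)^3)$ and $t\Gamma\le m^{0.35}$.

### 5.2 Proof of Theorem 3

We use only that the probe sequence $(\sigma_0,\sigma_1,\dots)$ is a permutation in which each pair $(\sigma_i,\sigma_j)$, $i\ne j$, is uniform among pairs of distinct slots.

Take $\beta=\alpha/10$, $a=\lceil4/\alpha\rceil$ and a large constant $\theta$. Phase 0 consists of the first $\lfloor n/2\rfloor$ keys. For $u=1,\dots,H$, phase $u$ consists of the next $\lceil16m/A\rceil$ keys. These later phases need at most $1.6m/a+H\le n/2$ keys. Hash $q$ and all keys outside phase 0 fully at random.

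**Growing the trees.** Let $S_H$ be the set of the first $t$ probes of $q$. Given $S_u$, expose phase $u$. Call one of its keys a *candidate* for $y\in S_u$ if $\sigma_j=y$ for some $1\le j\le J$, and none of its other probes among $\sigma_0,\dots,\sigma_J$ lies in $S_u$.

Call $y$ *short* if it has fewer than $2M$ candidates. Otherwise, its first $2M$ candidates become its options, and the children in an option are that key's earlier probes $\sigma_0,\dots,\sigma_{j-1}$. If any two children at this height coincide, abort. Otherwise let $S_{u-1}$ be the set of children. We always have $|S_u|\le t\Gamma$.

Coinciding children come from two different keys, each of which also probes $S_u$. So the probability of aborting at height $u$ is at most
$$n^2J^4m\left(\frac{|S_u|}{m(m-1)}\right)^2=O(m^{-0.26}).$$
The sum over all heights is $o(1)$.

**Pruning.** A key is a candidate for $y$ with probability at least $\frac Jm\big(1-\frac{J|S_u|}{m-1}\big)\ge\frac J{2m}$, and these events are disjoint for different $y$. The total number of candidates for $b$ given nodes of height $u$ is therefore binomial with mean at least $8Mb$. By Chernoff's bound, all $b$ nodes are short with probability at most $e^{-Mb}$, conditionally on the higher phases.

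Address each node by its root and by the option and child numbers on its path. Conditioning from the top down, the probability that all addresses in a given set are created and short is at most the product of their weights $e^{-M}$.

Say that a node *fails* if it is short, or if more than $M$ of its options contain a failing child. Leaves never fail. A failure has a certificate: either the node is short, or we name $M$ options, one child in each, and a certificate for each of these children. Weight a certificate by the product of the weights of its short nodes. The total weight $f_u$ of the certificates for a node of height $u$ satisfies
$$f_0=0,\qquad f_u\le e^{-M}+\binom{2M}M(Jf_{u-1})^M\le e^{-M}+(4Jf_{u-1})^M.$$

Let $M'$ be the parameter at height $u-1\ge1$. For large $\theta$ we have $J\le M^2\le(M')^4$ and $8(M')^4e^{-M'}\le1/e$. So $f_u\le2e^{-M}$ by induction. At the top height, $\log M=\Omega(\log m/(\log\log m)^2)$, and hence $tf_H=o(1)$.

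Thus, with probability $1-o(1)$, there is no abort and no root fails. Keeping $M$ options without failing children at each node gives $t$ trees whose leaves are distinct slots.

**Hashing phase 0.** If the construction did not succeed, hash phase 0 fully at random. Otherwise, take the product of the $t$ distributions from Proposition 8, and apply Lemma 7 with phase 0 as the only group. Independently extend each home to a probe sequence, using the scheme's conditional distribution.

Conditionally on all other keys, phase 0 is $(2^L-1)$-independent. Hence so is the whole function, and $2^L=\Theta(\log n)$.

With probability $1-o(1)$, every satisfied leaf is occupied after phase 0. By induction, a satisfied node of height $u$ is occupied after phase $u$, because the key of a satisfied option finds all its earlier probes occupied. So the first $t$ probes of $q$ are occupied. ∎

### 5.3 Proof of Theorem 2(b)

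Take $a=\lceil(\log m)^3\rceil$ and $\theta=\lceil(\log\log m)^4\rceil$. These determine $L$ and $H$. Put $\Delta=(H+1)!$ and $\beta=\alpha/(10\Delta)$. Then $\log(a/\beta)=o(\theta)$, so Proposition 8 applies.

**Good offsets.** Consider the formal sums
$$\sum_{u=1}^{H+1}o_{i_u}-\sum_{u=1}^Ho_{j_u}\tag{6}$$
in the symbols $o_1,o_2,\dots$, with $o_0=0$. Here $i_{H+1}<t$, and $i_u<j_u\le J$ at each height $u\le H$. There are at most $t\Gamma\le m^{0.35}$ such sums.

For a uniformly random offset sequence, two different formal sums agree modulo $m$ with probability $O(H/m)$. Indeed, their difference has a nonzero coefficient of size $O(H)$. Given the other offsets involved, the corresponding offset is uniform on at least $m/2$ values, of which $O(H)$ give equality. So for all but an $o(1)$ fraction of offset sequences, different formal sums have different values. Fix such a sequence.

**Available keys.** Split the first half of the keys, phase 0, evenly into $\Delta$ groups. Split the second half evenly into consecutive phases $1,\dots,H$. Hash these later phases and $q$ fully at random.

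At height $u$, let $I_u$ be the set of integers in $\big((u-1)\lfloor J/H\rfloor,\ u\lfloor J/H\rfloor\big]$. These intervals are disjoint and increasing. Call $j\in I_u$ *available* at slot $y$ if some phase-$u$ key has home $y-o_j$.

For each $y$ and $u$, the expected number of phase-$u$ keys with such a home is $\Omega(aM/H^2)$, which exceeds $4M\log m$. By Chernoff's bound, with probability $1-o(1)$ all these counts are at least $2M\log m$, and no slot is the home of more than $\log m$ of these keys. Then every slot has at least $2M$ available indices at each height. Note also that $M\ge H+1$.

**The trees.** Grow trees from the roots $h(q)+o_{i_{H+1}}$, for $i_{H+1}<t$. At a node with slot $y$ and height $u$, choose $M$ available indices $j_u$ different from the indices $i_{u+1},\dots,i_{H+1}$ on its path. Option $j_u$ has the children $y-o_{j_u}+o_{i_u}$, for $0\le i_u<j_u$.

The slot of a leaf is $h(q)$ plus the sum (6). No $j_u$ equals any $i_v$. For $v>u$ this holds by choice, and for $v\le u$ we have $i_v<j_v\le j_u$. So nothing cancels in (6), and the slot determines the sequence $(j_u)$ and the multiset of the $i_u$. Thus at most $\Delta$ leaves share a slot, and we can assign them different groups.

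Now hash phase 0 as in Section 5.2, using Proposition 8 and Lemma 7. The occupancy induction remains valid when several nodes use the same slot or key. The independence is $2^L-1=\Omega(\log n/(\log\log n)^4)$. ∎

## 6. The upper bound: proof of Theorem 2(a)

A star denotes full independence. Put $\gamma=(1-\alpha)^2/2$. We use the following result of [GPW2, Section 5]: for every offset sequence and every set $F$ of slots, after at most $n$ insertions,
$$\Pr\nolimits^*[\text{all of }F\text{ is occupied}]\le e^{-\gamma|F|}.\tag{7}$$
We combine it with an encoding adapted from the witness forests of [GPW1], and with truncated inclusion–exclusion, as used in [SS].

Split the insertions into a constant number of consecutive phases, each with at most $\delta m$ keys, where $\delta=\gamma^3/10^5$.

**Claim.** For each $i$ there is a constant $C_i$ with the following property. Let $s\ge\log m$ be an integer, and let $S$ be a nonempty set of at most $s$ slots. Let $f$ be a $\{0,1\}$-valued function of the occupancy of $S$ after $i$ phases. Then $C_is$-independence implies $|\mathbb Ef-\mathbb E^*f|\le2^{-s}$.

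The claim implies the theorem. Condition on $h(q)$ and take $s=\lceil3\gamma^{-1}\log m\rceil$. For $j\le s$, the probability that the cost exceeds $j$ is within $2^{-s}$ of its fully independent value. For $j>s$, both probabilities are at most $2m^{-3}$, by (7) and the case $j=s$. Sum over $j<m$.

The claim is trivial for $i=0$. For the inductive step, let $O$ be the occupied set after $i-1$ phases, and let $K$ be the set of keys in phase $i$.

### Clusters

For $T\subseteq K$, the *run of $T$* inserts only the keys of $T$, in order, into a table with occupied set $O$. Let $f(T)$ be the resulting value of $f$. By induction on time, deleting keys from $T$ can only shrink the occupied set. So it can only shorten the lists of slots probed by the remaining keys.

During a run we maintain *clusters*. Each has a set of keys and a *footprint* of slots, and its *size* is the size of its footprint. Initially there is one cluster, with no keys and footprint $S$. Each arriving key starts a new cluster with empty footprint. A probe outside the footprint of the key's own cluster is a *step*. There are three types of step:

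1. The slot is in no footprint and lies in $O$. It joins the footprint.
2. The slot is in no footprint and is empty. It joins the footprint, and the key lands there.
3. The slot is in another footprint. The two clusters merge.

Call $T$ *anchored* if its run ends with a single cluster, and define its size to be the size of that cluster. Equivalently, $S$ and the probed sets of the keys have a connected intersection graph. Probed sets grow with $T$, so a union of anchored sets is anchored.

Let $c(T)=\sum_{T'\subseteq T}(-1)^{|T\setminus T'|}f(T')$. Then $f=\sum_{T\subseteq K}c(T)$ and $|c(T)|\le2^{|T|}$. Moreover, $c(T)=0$ unless $T$ is anchored. Indeed, different final clusters do not interact in the run of any subset of $T$, so a key outside the cluster of $S$ never affects $f(T')$.

### Counting clusters

Consider the initial cluster, or a cluster just after a step, with $u$ keys and size $v$. All its keys except possibly the last have landed, so $u\le v+1$. Its *record* lists:

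- its set of keys, and the home of its first key;
- whether it contains the initial cluster and, if so, $O\cap S$;
- the types of all steps made by its keys, in order;
- for each merge, which of the $v$ footprint slots was hit, with slots numbered in order of appearance.

The record lets us replay these insertions. We know each footprint and its occupancy up to translation, so probes inside a key's own footprint are predictable. Each merge fixes a relative translation, and the first home fixes the absolute position.

A record therefore determines the homes of its keys, its footprint $F$, and $O\cap F$. It *occurs* exactly when the actual homes and $O\cap F$ have these values. Also $|O\cap F|\ge v-u-s$.

Let $\mathcal R_v$ be the set of records of size $v$ that are possible for some $O$ and some homes. A record has at most $u$ merges and at most $3v$ steps, of which at most $2u$ are not of type 1. Pad its list of types to length $3v$ with type 1. Given $v$, this loses no information. With $\eta=\gamma/24$, the number of lists is at most
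$$\sum_{j\le2u}\binom{3v}j2^j\le\eta^{-2u}e^{6\eta v}.$$
There are at most $(\delta m)^u/u!$ key sets. Writing $u=u(R)$, we get
$$\sum_{R\in\mathcal R_v}\Big(\frac{8e}m\Big)^{u}\le2m\,2^se^{6\eta v}\sum_{u\ge0}\frac{(8e\delta v/\eta^2)^u}{u!}\le2\cdot4^se^{\gamma v/2}.\tag{8}$$
By (7), $\Pr^*[R]\le m^{-u}e^{-\gamma(v-u-s)}$. Hence
$$\sum_{R\in\mathcal R_v}8^u\Pr\nolimits^*[R]\le e^{2s-\gamma v/2}.\tag{9}$$

Put $U=\lceil20s/\gamma\rceil$, and assume $20U(C_{i-1}+1)$-independence. This is $O(s)$, and it defines $C_i$.

Take a record of size below $20U$, and condition on the homes of its keys. The earlier keys remain $20UC_{i-1}$-independent. The induction hypothesis, with parameter $20U$, gives $|\Pr[R]-\Pr^*[R]|\le m^{-u}2^{-20U}$. By (8),
$$\sum_{v<20U}\ \sum_{R\in\mathcal R_v}8^u\,\big|\Pr[R]-\Pr\nolimits^*[R]\big|\le e^{-5U}.\tag{10}$$

### Truncation

Let $P$ be the sum of $c(T)$ over the anchored sets $T$ of size below $U$. The record of such a set determines $c(T)$, because runs of its subsets stay inside its footprint. So (10) gives $|\mathbb EP-\mathbb E^*P|\le e^{-5U}$.

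It remains to bound $\mathbb E|f-P|$. The following estimates hold under both limited and full independence.

Let $B$ be the event that a record with size in $[10U,20U)$ occurs. By (9) and (10), $\Pr[B]\le e^{-4\gamma U}$. A step at most doubles the largest cluster size, so outside $B$ no cluster in any run reaches size $10U$. Hence
$$\mathbb E\big[|f-P|\,\mathbf 1_{\bar B}\big]\le\sum_{U\le v<10U}\ \sum_{R\in\mathcal R_v}2^u\Pr[R]=O(e^{-8s}).$$

To handle $B$, we bound $\mathbb EP^2$. Let $T_1,T_2$ be anchored, with footprints $F_1,F_2$ of size below $U$. Replace $O$ by $O\cap(F_1\cup F_2)$. Both sets stay anchored, so $T=T_1\cup T_2$ is anchored in this modified table. Its size there is at most $|F_1\cup F_2|+|T|<4U$. Thus the actual homes of $T$ agree with some record of size below $4U$.

For a given $T$, we have $\sum_{T_1\cup T_2=T}2^{|T_1|+|T_2|}=8^{|T|}$. By (8),
$$\mathbb EP^2\le\sum_{v<4U}\ \sum_{R\in\mathcal R_v}(8/m)^u\le e^{3\gamma U}.$$
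Cauchy–Schwarz now gives $\mathbb E[|f-P|\,\mathbf 1_B]\le2e^{-\gamma U/2}\le2e^{-10s}$.

Altogether, $|\mathbb Ef-\mathbb E^*f|=O(e^{-8s})\le2^{-s}$. This proves the claim and Theorem 2(a). ∎
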